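# One Defect per Constituent – The Polyakov Loop of the SU(n) Caloron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the defects of the Polyakov gauge for all charge one $SU(n)$ calorons with maximal symmetry breaking. If no two neighbouring constituent monopoles sit at the same point, there are exactly $n$ defects, one of each type, and each is a non-degenerate hedgehog. The defect of a constituent of mass $8\pi^2\nu_m$ lies within a distance $1/(4\pi\nu_m)$ of it, however strongly the constituents overlap. For $n\geq3$ this constant is optimal. The eigenphases of the Polyakov loop interlace those of the holonomy at every point, which rules out triple degeneracies. We also prove the limiting eigenvalues conjectured by van Baal for well separated and for merging constituents, and show that his spurious defect ends on a sphere, at a point fixed by the direction of approach. The proofs reduce the eigenvalue problem for the Polyakov loop to a $2\times2$ Riccati equation.

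## 1 Introduction

In an abelian projection [1] magnetic monopoles appear where two eigenvalues of some gauge covariant observable meet. If the observable is the Polyakov loop, the eigenvalues lie on a circle and for $SU(n)$ there are $n$ types of such defects. Ford, Tok and Wipf showed that, when all defects are pointlike, the net number of each type equals the topological charge [2]. This sum rule leaves room for any number of additional pairs, and it does not tell us where the defects are.

Calorons with non-trivial holonomy [3,4] are the natural place to ask for more. At unit charge they consist of $n$ BPS monopoles, whose positions are explicit parameters of the solution. Lattice studies use degenerate eigenvalues of the Polyakov loop to look for these constituents [5]. The Polyakov loop is however a path ordered exponential, with no known closed form at a general point, and exact results are few.

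For $SU(2)$ it was computed on the symmetry axis, where it takes each of the values $\pm1$ once [6,7]. For $SU(3)$ van Baal found its values at the defects of well separated constituents numerically, and conjectured their generalisation to $SU(n)$ [7]. In Refs. [8,9] he followed a collinear $SU(3)$ example in which two constituents merge. One defect failed to follow its constituent, although it tended to remain near the core. He gave limiting values which he expected to hold for arbitrary masses. The well separated regime has since been treated by gluing, for any compact semi-simple group [10]. To our knowledge the number of defects has not been established for overlapping constituents, even for $SU(2)$. Self-duality alone cannot fix it, since there is good evidence that the Higgs field of a multi-monopole can have more zeros than its charge [11].

Here we settle the number of defects, and bound their positions, for all $n$, all non-zero masses and all positions of the constituents. This extends the caloron part of Ref. [9]. We do not address its part on the Faddeev-Niemi model.

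Our starting point is the description of a caloron as a monopole for the loop group [12], in which the time component of the covariant derivative is the Higgs field. In Nahm's construction it becomes a projected position operator, much as the Berry phase of a band is related to Wannier centres [13]. The passage from a quadratic variational problem to a matrix Riccati equation is familiar from control theory [14]. What we add is the resulting $2\times2$ criterion for the Polyakov loop, and two inequalities for this Riccati equation.

Section 2 states the results. Section 3 derives the criterion and section 4 the inequalities. In section 5 we count and locate the defects, and in section 6 we separate and merge the constituents. Section 7 has some conclusions.

## 2 The SU(n) caloron and its defects

We put the period in time equal to one. The Polyakov loop $P(\vec x)\in SU(n)$ tends at spatial infinity to the holonomy, with eigenvalues $e^{2\pi i\mu_j}$,
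$$
\mu_1<\dots<\mu_n<\mu_{n+1}\equiv\mu_1+1,\qquad \sum_{j=1}^n\mu_j=0 .
$$
The $j^{\rm th}$ constituent has position $\vec y_j$ and mass $8\pi^2\nu_j$, where $\nu_j=\mu_{j+1}-\mu_j$ [4]. We extend the labels by $\mu_{j+n}=\mu_j+1$ and $\vec y_{j+n}=\vec y_j$, and put $\bar\mu_j=\frac12(\mu_j+\mu_{j+1})$.

The eigenvalues of $P(\vec x)$ are written as $e^{2\pi i\lambda_j(\vec x)}$, with $\lambda_j\le\lambda_{j+1}$, $\lambda_{j+n}=\lambda_j+1$ and $\sum_{j=1}^n\lambda_j=0$. These eigenphases are continuous and tend to $\mu_j$ at infinity. A *defect of type $m$* is a point where $\lambda_m=\lambda_{m+1}$.

**Theorem 1.** *Let $n\geq2$ and $\vec y_j\neq\vec y_{j+1}$ for all $j$.*

*(a) For all $\vec x$ and $j$,*
$$
\mu_{j-1}<\lambda_j(\vec x)<\mu_{j+1},\qquad
-\frac1{4\pi|\vec x-\vec y_{j-1}|}<\lambda_j(\vec x)-\mu_j<\frac1{4\pi|\vec x-\vec y_j|}. \tag{1}
$$
*In particular three eigenvalues never coincide.*

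*(b) For each $m$ there is exactly one defect of type $m$. It is a non-degenerate hedgehog: near its position $\vec z_m$ the gap $\lambda_{m+1}-\lambda_m$ is at least a positive constant times $|\vec x-\vec z_m|$.*

*(c) This position satisfies*
$$
|\vec z_m-\vec y_m|<\frac1{4\pi\nu_m},\qquad
\vec z_m-\vec y_m=\sum_{j\neq m}\kappa_{mj}\,(\vec y_m-\vec y_j)\quad\text{with all }\kappa_{mj}>0 . \tag{2}
$$
*For $n\geq3$ the constant $1/(4\pi)$ cannot be lowered.*

So each defect is pushed away from the other constituents. For $SU(2)$ the two defects on the axis are the only ones, and for $SU(3)$ all three lie in the plane of the constituents.

The next result proves the values conjectured in Ref. [7] for well separated constituents, with an error bound. Here and below we only make statements about eigenvalues, which do not depend on the gauge.

**Theorem 2.** *In the situation of Theorem 1 let $d_m=\min_{j\neq m}|\vec z_m-\vec y_j|$, and suppose $d_m>0$. Then*
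$$
|\lambda_m(\vec z_m)-\bar\mu_m|\le\frac{n-2}{8\pi d_m},\qquad
|\lambda_j(\vec z_m)-\mu_j|<\frac1{4\pi d_m}\quad(j\not\equiv m,\,m+1 \bmod n). \tag{3}
$$
*At fixed masses $\vec z_m=\vec y_m+O(1/d_m)$ as $d_m\to\infty$.*

By Eq. (2), $d_m$ differs by less than $1/(4\pi\nu_m)$ from the distance between $\vec y_m$ and the nearest other constituent.

Now take $n\geq3$ and $\vec y_{m+1}=\vec y_m+\epsilon\hat e$, with $\hat e$ a unit vector. We let $\epsilon\downarrow0$ with the other positions fixed, and assume that no other pair of neighbours coincides in the limit. At $\epsilon=0$ the solution is the sum of a flat line bundle with holonomy $e^{2\pi i\mu_{m+1}}$ and a *reduced* $U(n-1)$ caloron, obtained by deleting $\mu_{m+1}$. The theorems above apply to the latter, since a common shift of the $\mu_j$ only multiplies $P$ by a phase. Let $\vec z_*$ be the defect of its merged constituent and $\lambda_*\in(\mu_m,\mu_{m+2})$ the double eigenphase there. Let $S$ be the set of points where the reduced Polyakov loop has the eigenvalue $e^{2\pi i\mu_{m+1}}$.

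**Theorem 3.** *As $\epsilon\downarrow0$, the defects of types other than $m$ and $m+1$ converge, together with their double eigenphases, to those of the reduced caloron. For the remaining two there are three cases.*

*(i) If $\lambda_*=\mu_{m+1}$, both tend to $\vec z_*$ with double eigenphase $\lambda_*$, and $S=\{\vec z_*\}$.*

*(ii) If $\lambda_*>\mu_{m+1}$, then $\vec z_{m+1}\to\vec z_*$ with double eigenphase $\lambda_*$. The defect $\vec z_m$ tends to a point $\vec z(\hat e)\in S$, with double eigenphase $\mu_{m+1}$. The map $\hat e\mapsto\vec z(\hat e)$ is a homeomorphism of the unit sphere onto $S$, and $\vec z_*\notin S$.*

*(iii) If $\lambda_*<\mu_{m+1}$, the same holds with $\vec z_m$ and $\vec z_{m+1}$ interchanged.*

## 3 A two by two problem

In this section and the next we only assume that the $\vec y_j$ do not all coincide, unless stated otherwise. For a hermitian $2\times2$ matrix we write $X=X_0+\vec X\cdot\vec\tau$, with $\vec\tau$ the Pauli matrices.

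### 3.1 Unrolling the Nahm circle

For real $z$ put $\vec r(z)=2\pi(\vec x-\vec y_j)$ on $(\mu_j,\mu_{j+1})$, and $R=\vec r\cdot\vec\tau$. With $\vec\rho_j=2\pi(\vec y_j-\vec y_{j-1})$ we choose spinors $\zeta_j=\zeta_{j+n}$ such that
$$
\zeta_j\zeta_j^\dagger=|\vec\rho_j|-\vec\rho_j\cdot\vec\tau .
$$
The ADHM-Nahm operator sends a spinor function $\chi(z)$ to the pair
$$
\Delta\chi=\Big(\partial_z\chi+R\chi,\ \big(\zeta_j^\dagger\chi(\mu_j)\big)_j\Big).
$$
For such a pair $v=(\psi,s)$ we write $\int|v|^2$ for $\int|\psi|^2dz+\sum|s_j|^2$. Functions of $z$ act on $s_j$ through their value at $\mu_j$. The equation $\Delta^\dagger v=0$ says that $\partial_z\psi=R\psi$, except that $\psi$ jumps by $\zeta_js_j$ at $\mu_j$. The operator
$$
\Delta^\dagger\Delta=-\partial_z^2+|\vec r|^2+\sum_j|\vec\rho_j|\,\delta(z-\mu_j)
$$
is a scalar.

We use the construction of Ref. [4], with its periodic functions multiplied by $e^{-2\pi itz}$. The fibre at $(t,\vec x)$ is then the space of solutions of $\Delta^\dagger v=0$ with $v(z+1)=e^{-2\pi it}v(z)$, normed over one period. The covariant time derivative is $D_0=\Pi(\partial_t+2\pi iz)$, where $\Pi$ is the orthogonal projection on the fibre.

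We need one estimate. On every interval $I$ of length at least four,
$$
\int_I\big(|\chi|^2+|\partial_z\chi|^2\big)\le{\rm const}\int_I|\Delta\chi|^2. \tag{4}
$$
By periodicity and the usual compactness argument, it suffices to show that $\Delta\chi=0$ on $[0,3]$ forces $\chi=0$ there. For such a $\chi$, each function $\zeta_j^\dagger\chi(z)$ is annihilated by the scalar operator $\Delta^\dagger\Delta$ and has two zeros a distance one apart. Since the potential is non-negative, it vanishes identically. But $\sum_{j=1}^n\zeta_j\zeta_j^\dagger=\sum_{j=1}^n|\vec\rho_j|>0$, so $\chi=0$.

At fixed $\vec x$ the spectrum of $D_0/(2\pi i)$ on the time circle consists of the $\lambda_j(\vec x)$, $j\in\mathbb Z$. A smooth section over this circle has the form $\sum_ke^{-2\pi ikt}v(z-k)$, where $v$ is a rapidly decaying solution of $\Delta^\dagger v=0$ on the whole line. In terms of $v$, the operator $D_0/(2\pi i)$ is multiplication by $z$ followed by projection on $\ker\Delta^\dagger$. The range of $\Delta$ is closed by Eq. (4). Hence $v$ is an eigenvector with eigenvalue $\lambda$ exactly when, for some square integrable $\chi$,
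$$
\Delta^\dagger v=0,\qquad\Delta\chi=(\lambda-z)\,v. \tag{5}
$$
Between the $\mu_j$ this is a linear differential equation for $(\chi,\psi)$, which is regular at $z=\lambda$.

### 3.2 Solutions on a half-line

Fix $\lambda\in(\mu_m,\mu_{m+1})$ and put
$$
a=\lambda-\mu_m,\qquad b=\mu_{m+1}-\lambda,\qquad r=2\pi|\vec x-\vec y_m|,\qquad w=|z-\lambda| .
$$
Take $z_0\neq\lambda$ and consider the half-line from $z_0$ that does not contain $\lambda$. On it we minimise $\int w^{-1}|\Delta\chi|^2$ at given $\chi(z_0)$. By Eq. (4) this form is coercive for the norm $\int w^{-1}(|\chi|^2+|\partial_z\chi|^2)$. There is thus a unique minimiser, and it is the only solution of Eq. (5) with finite norm and this boundary value.

Partial integration shows that the minimum is $\chi^\dagger\psi$ evaluated at $z_0$. Along these solutions we therefore have
$$
\psi=C\chi,\qquad C=C^\dagger>0,
$$
where $C$ is the matrix of the minimum. It depends smoothly on $(\lambda,\vec x)$ and continuously on the $\vec y_j$, because the coercive form does.

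A trial function supported on a unit interval shows that $wC$ is bounded for large $w$. With $\mathcal E(w)=\chi^\dagger C\chi$, Eq. (4) then gives
$$
\mathcal E(w)\le{\rm const}\,|\chi(w)|^2/w\le{\rm const}\,\big(\mathcal E(w-4)-\mathcal E(w)\big).
$$
So $\mathcal E$, $\chi$ and $\psi$ decay exponentially.

The two half-lines can be treated together. Put $\vec q(w)=\vec r(\lambda-w)$ on the left and $\vec q(w)=-\vec r(\lambda+w)$ on the right, with $Q=\vec q\cdot\vec\tau$ and $q=|\vec q|$. A prime denotes $d/dw$, and square brackets denote a jump in the direction of increasing $w$. On both sides $[\vec q\,]=\vec\rho_j$ at $\mu_j$, and Eq. (5) becomes
$$
\chi'=(Q-wC)\chi,\qquad C'=wC^2-QC-CQ,\qquad[C]=-\zeta_j\zeta_j^\dagger/w. \tag{6}
$$
Up to the first jump $Q$ is constant and the equation for $C^{-1}$ is linear. It gives
$$
C(0)^{-1}=\int_0^{w_0}w\,e^{-2wQ}\,dw+e^{-w_0Q}\,C(w_0)^{-1}e^{-w_0Q}, \tag{7}
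$$
for $0<w_0\le a$ on the left and $0<w_0\le b$ on the right, with $C(w_0)$ taken before the jump. In particular $C$ continues smoothly through $z=\lambda$ and is positive there.

We label the left and right solutions by $-$ and $+$, and define
$$
G(\lambda,\vec x)=C_-(0)-C_+(0).
$$
A spinor $\xi=\chi(\lambda)$ determines one solution on each half-line. They join to a solution of Eq. (5) when $\psi$ is continuous, that is when $G\xi=0$. This proves the criterion on which everything else rests:

*The multiplicity of $\lambda$ as an eigenphase of $P(\vec x)$ is $\dim\ker G(\lambda,\vec x)$.*

Suppose $\vec\rho_m\neq0$ and let $a\to0$ with $\vec x$ bounded. Just before the first jump $C_-\geq\zeta_m\zeta_m^\dagger/a$, so by Eq. (7) $C_-(0)^{-1}$ has an eigenvalue of order $a$. Meanwhile $C_+(0)^{-1}\geq\int_0^bwe^{-2rw}dw$. The same reasoning applies at the other end if $\vec\rho_{m+1}\neq0$. Uniformly for bounded $\vec x$, we find
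$$
{\rm tr}\,G\to+\infty\quad(\lambda\downarrow\mu_m),\qquad{\rm tr}\,G\to-\infty\quad(\lambda\uparrow\mu_{m+1}). \tag{8}
$$

### 3.3 Varying the parameters

Compare two solutions of Eq. (5), the second with parameters $\lambda+\delta\lambda$ and $R+\delta R$ and marked by a tilde. Then
$$
\partial_z(\tilde\chi^\dagger\psi-\tilde\psi^\dagger\chi)=-\tilde\chi^\dagger\delta R\,\psi-\tilde\psi^\dagger\delta R\,\chi+\delta\lambda\,\tilde\psi^\dagger\psi,
$$
with a jump $\delta\lambda\,\tilde s_j^*s_j$ at $\mu_j$. The expression being differentiated equals $\tilde\chi^\dagger(C-\tilde C)\chi$. Integration over each half-line therefore gives the variation of $C_\mp$ at fixed $z$. The matching point also moves with $\lambda$, and there $\partial_zC=RC+CR$. Altogether
$$
\delta G=2B(\delta\vec r)+\big(RG+GR-\mathcal N\big)\,\delta\lambda,\qquad\delta\vec r=2\pi\,\delta\vec x . \tag{9}
$$
The hermitian matrices $B$ and $\mathcal N$ are given, in terms of the two half-line solutions with $\chi(\lambda)=\xi$, by
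$$
\xi^\dagger B(\hat e)\xi={\rm Re}\int_{\mathbb R}\chi^\dagger(\hat e\cdot\vec\tau)\psi\,dz,\qquad\xi^\dagger\mathcal N\xi=\int_{\mathbb R}|v|^2 .
$$
Clearly $\mathcal N>0$.

## 4 Two inequalities

On either half-line define $c=wC-Q$. It is bounded, has $c_0=wC_0\geq0$, and by Eq. (6) satisfies
$$
\chi'=-c\chi,\qquad c'=C+c^2-q^2,\qquad[c]=-|[\vec q\,]|. \tag{10}
$$
The jumps are scalar, so $\vec c$ is continuous. Let $p(w)=\exp(-2\int_0^wc_0)$. This is the determinant of the fundamental matrix for $\chi$, and so decays exponentially. The vector part of Eq. (10) reads
$$
(p\,\vec c\,)'=p\,\vec C. \tag{11}
$$
Introduce $M(w)=\int_w^\infty pC_0$ and $\vec U(w)=\int_w^\infty p\,\vec C$. Positivity of $C$ gives $|\vec U|\le M$, and
$$
\vec U=-p\,\vec c,\qquad\vec U(0)=\vec q(0),\qquad p'=2wM',\qquad p=2wM+2\int_w^\infty M. \tag{12}
$$
In particular $2wM<p$, and therefore $|\vec c\,|<1/(2w)$.

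### 4.1 Monotonicity in space

**Proposition 4.** *If $(\hat e\cdot\vec\tau)\xi=\xi\neq0$, then $\xi^\dagger B(\hat e)\xi>0$.*

*Proof.* Rotate so that $\hat e$ is the third axis and $\xi=(1,0)$. On one half-line put $\chi=\sqrt p\,\eta$ and $\vec u=\vec U/M$. Define a new variable $\sigma$ by $\sigma'=2M/p$ and $\sigma(0)=0$. Then
$$
\frac{d\eta}{d\sigma}=\tfrac12(\vec u\cdot\vec\tau)\eta,\qquad|\vec u|\le1,\qquad\eta(0)=(1,0).
$$
The contribution of this half-line to $\xi^\dagger B(\hat e)\xi$ is
$$
-\int_0^\infty\eta^\dagger(M'\tau_3+U_3')\eta\,dw=M(0)+U_3(0)+\int Mu_3\,\eta^\dagger(1+\vec u\cdot\vec\tau)\eta\,d\sigma. \tag{13}
$$
There is no boundary term at infinity, since $M|\eta|^2\le|\chi|^2/(2w)$. We show that the last integral cannot cancel $M(0)$.

Its integrand is negative only where $u_3<0$. Put $W=|\eta_1|^2+9|\eta_2|^2$ and $u_\perp=(u_1^2+u_2^2)^{1/2}\le(1-u_3^2)^{1/2}$. By Cauchy-Schwarz,
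$$
0\le\eta^\dagger(1+\vec u\cdot\vec\tau)\eta\le\big(\sqrt{1+u_3}\,|\eta_1|+\sqrt{1-u_3}\,|\eta_2|\big)^2\le\frac{10+8u_3}9\,W .
$$
The maximum of $-u_3(10+8u_3)/9$ is $25/72$. So the integrand is at least $-\frac{25}{72}MW$.

Next,
$$
\frac{dW}{d\sigma}\le u_3\big(|\eta_1|^2-9|\eta_2|^2\big)+\tfrac53\,u_\perp\cdot6|\eta_1||\eta_2|\le\tfrac53W,
$$
where we used $(|\eta_1|^2-9|\eta_2|^2)^2+36|\eta_1\eta_2|^2=W^2$. Hence $W\le e^{\theta\sigma}$ with $\theta=5/3$.

It remains to bound $\int Me^{\theta\sigma}d\sigma$. By Eq. (12) the function $\omega=1-2wM/p$ lies in $(0,1]$, starts at $\omega(0)=1$, and obeys
$$
\omega'=-\sigma'-\omega(1-\omega)M'/M .
$$
For $V=Me^{\theta\sigma}(e^{\theta\omega}-1)/\theta\geq0$ this gives
$$
V'=-Me^{\theta\sigma}\sigma'+M'e^{\theta(\sigma+\omega)}\Big(\frac{1-e^{-\theta\omega}}\theta-\omega(1-\omega)\Big).
$$
The last bracket is at least $(1-\theta/2)\omega^2\geq0$, and $M'\le0$. Therefore
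$$
\int Me^{\theta\sigma}d\sigma\le V(0)=\tfrac35(e^{5/3}-1)M(0).
$$
Since $e^{5/3}<5.3$, we have $\frac{25}{72}\cdot\frac35(e^{5/3}-1)<\frac9{10}$. The expression (13) thus exceeds $U_3(0)+M(0)/10$. Finally $\vec U(0)=\vec q(0)$ has opposite signs on the two half-lines, so the terms $U_3(0)$ cancel in the sum. $\square$

Applying the proposition to $\pm\hat e$ shows that $B(\hat e)$ has one positive and one negative eigenvalue. We may also integrate Eq. (9) along a straight segment, keeping $\xi$ fixed. This gives the global statement
$$
G(\lambda,\vec x_1)-G(\lambda,\vec x_2)\ \text{ has eigenvalues of both signs whenever }\vec x_1\neq\vec x_2. \tag{14}
$$

### 4.2 A comparison argument

**Proposition 5.** *On either half-line let $q(0)=r>0$. Let $\xi_\pm$ be unit spinors with $Q(0)\xi_\pm=\pm r\xi_\pm$, and put*
$$
h_\pm=1-\frac{4r^2}{\xi_\pm^\dagger C(0)\xi_\pm}.
$$
*Take $w_0$ as in Eq. (7) and $\alpha=2rw_0$. Then for some $\gamma\in(0,1)$*
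$$
h_+\geq e^{-\alpha}\gamma\,(2-\gamma+\alpha),\qquad h_-\le e^{\alpha}\,(1-\alpha/\gamma). \tag{15}
$$

*Proof.* With $c_{\min}\le c_{\max}$ the eigenvalues of $c$, define
$$
k=c_{\min}+q,\qquad l=c_{\max}-q,\qquad g=c_{\max}+q=l+2q .
$$
All three are positive for $w>0$, because $c+Q=wC>0$. Between jumps the eigenvalues are Lipschitz, and almost everywhere their derivatives are the expectation values of $c'$ in the eigenvectors. Eq. (10) then gives
$$
k'\le k/w+k(k-2q),\qquad g'=l'\geq l\,(1/w+g). \tag{16}
$$
At a jump $k$ and $g$ change by the same amount, $[q]-|[\vec q\,]|\le0$.

We claim that $k\geq f$, where
$$
f=\frac{g^2w}{1+gw}.
$$
As a function of $g$ and $w$ it satisfies
$$
0\le\partial_gf\le1,\qquad(1/w+g)\,\partial_gf=\frac{g(2+gw)}{1+gw}\geq f,\qquad\partial_wf=\frac fw+f(f-g).
$$
Together with Eq. (16) this implies $f'\geq f/w+f(f-2q)$. So $D=f-k$ obeys
$$
D'\geq(1/w+f+k-2q)\,D,\qquad[D]\geq0 .
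$$
Because $1/w+f>g$, the coefficient exceeds $g+k-2q=2c_0$. If $D$ were positive at some point, $pD$ would be non-decreasing from there on. This is impossible, as $D$ is bounded and $p\to0$. The claim follows.

On $(0,w_0)$ we have $q=r$, and Eq. (16) can be written as
$$
(e^{-2rw}w/k)'\geq-we^{-2rw},\qquad(e^{2rw}w/l)'\le-we^{2rw}.
$$
First order perturbation theory for $c=wC-Q$ shows that $k/w\to\xi_+^\dagger C(0)\xi_+$ and $l/w\to\xi_-^\dagger C(0)\xi_-$ as $w\to0$. Integration up to $w_0$ gives
$$
h_+\geq e^{-\alpha}\big(1+\alpha-4r^2w_0/k\big),\qquad h_-\le e^\alpha\big(1-\alpha-4r^2w_0/l\big).
$$
Put $\gamma=l/g=1-2r/g$ at $w_0$. Then $4r^2w_0/l=\alpha(1-\gamma)/\gamma$, and $k\geq f$ gives $4r^2w_0/k\le(1-\gamma)^2+\alpha(1-\gamma)$. Substitution yields Eq. (15). $\square$

In particular $h_+>0$ always, and $h_-<0$ if $\alpha\geq1$. Let $\xi_\uparrow$ and $\xi_\downarrow$ be the eigenspinors of $R(\lambda)$ with eigenvalues $r$ and $-r$. Since $Q=R$ on the left and $Q=-R$ on the right,
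$$
\xi_\uparrow^\dagger G\,\xi_\uparrow>0\ \text{ if }2rb\geq1,\qquad\xi_\downarrow^\dagger G\,\xi_\downarrow<0\ \text{ if }2ra\geq1. \tag{17}
$$

## 5 Finding the defects

From now on $\vec y_j\neq\vec y_{j+1}$ for all $j$.

### 5.1 Interlacing

Let $n_-(G)$ be the number of negative eigenvalues of $G$. For $\lambda\in(\mu_m,\mu_{m+1})$ we claim that
$$
\max\{j:\lambda_j(\vec x)<\lambda\}=m-1+n_-\big(G(\lambda,\vec x)\big). \tag{18}
$$
Both sides are locally constant where $G$ is invertible. By Eq. (9), $\partial_\lambda G$ restricted to $\ker G$ is $-\mathcal N<0$. So as $\lambda$ increases through an eigenphase, both sides are continuous from below and then increase by $\dim\ker G$. Their difference is therefore independent of $\lambda$, and hence also of $\vec x$. At $\lambda=\bar\mu_m$ and large $|\vec x|$ the left side is $m$, while $n_-=1$ by Eq. (17). This proves Eq. (18).

Together with the multiplicity criterion it implies
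$$
\lambda_m(\vec x)<\lambda\iff G\text{ has a negative eigenvalue},\qquad
\lambda_{m+1}(\vec x)>\lambda\iff G\text{ has a positive eigenvalue}. \tag{19}
$$
Eq. (8) now gives $\lambda_m<\mu_{m+1}$ and $\lambda_{m+1}>\mu_m$, which is the first half of Eq. (1).

If $1/(2r)<\nu_m$, we use Eqs. (17) and (19) at $a=1/(2r)$ and at $b=1/(2r)$. This gives $\lambda_m<\mu_m+1/(2r)$ and $\lambda_{m+1}>\mu_{m+1}-1/(2r)$. If $1/(2r)\geq\nu_m$, these bounds follow from the first half of Eq. (1). Lastly $\lambda_{j-1}<\mu_j<\lambda_{j+1}$ excludes a triple degeneracy. Theorem 1(a) is proved.

### 5.2 Counting

At a defect of type $m$ the double eigenphase lies in $(\mu_m,\mu_{m+1})$, by Eq. (1). Using also Eq. (18), these defects correspond exactly to the zeros of
$$
G:\ (\mu_m,\mu_{m+1})\times\mathbb R^3\to\{\text{hermitian }2\times2\text{ matrices}\}\cong\mathbb R^4 .
$$
We compare $G$ with $G^{(0)}=R(\lambda)-(\lambda-\bar\mu_m)$, which has a single regular zero.

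By Eqs. (17) and (8), for small $\delta$ all zeros of $G$ lie inside the cylinder $r\le1/\nu_m$, $\min(a,b)\geq\delta$. On its flat faces ${\rm tr}\,G$ and ${\rm tr}\,G^{(0)}$ have the same sign. On the part of the side with $b\geq a$ both matrices are positive on $\xi_\uparrow$, and on the part with $a\geq b$ both are negative on $\xi_\downarrow$. The linear interpolation between them thus has no zero on the boundary, and the two maps have the same degree.

At a zero of $G$ the differential is $2B(\delta\vec r)-\mathcal N\delta\lambda$. Any convex combination of it with the differential of $G^{(0)}$ has the same form, with $\mathcal N>0$ and with $B$ satisfying Proposition 4. Such a linear map is invertible, because $B(\delta\vec r)$ has eigenvalues of both signs for $\delta\vec r\neq0$, whereas $\mathcal N\delta\lambda$ is semi-definite. So every zero of $G$ is regular, and its Jacobian has the same sign as that of $G^{(0)}$. There is therefore exactly one zero.

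Near it, Eq. (9) shows that $G$ has eigenvalues of both signs as long as $\delta\vec x\neq0$ and $|\delta\lambda|\le{\rm const}\,|\delta\vec x|$. By Eq. (19) the gap opens linearly in all directions. The other eigenphases stay apart, so the two that meet belong to a smooth $2\times2$ block of $\log P$. The traceless part of this block has length proportional to the gap, and hence an invertible derivative. This is a hedgehog of unit magnetic charge, and Theorem 1(b) is proved.

### 5.3 The displacement

Suppose that $2r\nu_m\geq1$ at the defect. We may then use Proposition 5 on the left with $\alpha_1=a/\nu_m$ and on the right with $\alpha_2=b/\nu_m$, so that $\alpha_1+\alpha_2=1$. Since $C_-(0)=C_+(0)$, the number $h_+$ for one side is the number $h_-$ for the other. Hence
$$
\gamma_1(2-\gamma_1+\alpha_1)\le e\,(1-\alpha_2/\gamma_2),
$$
and likewise with 1 and 2 interchanged. The left sides are positive, so $\alpha_i<\gamma_i<1$. In this range $\gamma(2-\gamma+\alpha)-(\gamma+\alpha)=(1-\gamma)(\gamma-\alpha)>0$. We obtain
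$$
\gamma_1+\alpha_1\le e\,(1-\alpha_2/\gamma_2),\qquad\gamma_2+\alpha_2\le e\,(1-\alpha_1/\gamma_1). \tag{20}
$$
As $\gamma_2<1$, the first inequality gives $\gamma_1<(e-1)\alpha_1$. The second then gives $2\alpha_2<e(e-2)/(e-1)<1.14$. Thus $\alpha_1>0.43>1/e$, and by symmetry $\alpha_2>1/e$.

For $\gamma\le1\le e\alpha$ one has $\gamma+e\alpha/\gamma\geq1+e\alpha$. Adding the inequalities (20) therefore leads to $3+e\le2e$, which is false. So $2r\nu_m<1$, which is the bound in Eq. (2).

For the direction of the displacement we return to Eq. (11). It implies
$$
\Big(\frac{p\,\vec c+\vec q(0)}w\Big)'=\frac{p\,\vec q-\vec q(0)}{w^2},\qquad\text{so}\qquad\vec C(0)=\int_0^\infty\frac{\vec q(0)-p\,\vec q}{w^2}\,dw .
$$
The integral converges at zero because $p=1-O(w^2)$. Subtracting the two sides, the condition $\vec G=0$ becomes
$$
(\vec z_m-\vec y_m)\int_{\mathbb R}\frac{1-p}{w^2}\,dz=\sum_{j\in\mathbb Z,\ j\neq m}(\vec y_m-\vec y_j)\int_{\mu_j}^{\mu_{j+1}}\frac p{w^2}\,dz .
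$$
All the integrals are positive, since $0<p<1$ for $w>0$. This completes the proof of Eq. (2). The optimality of the constant is shown in section 6.3.

## 6 Moving the constituents

### 6.1 Large separations

For $j\not\equiv m,m+1$ the second half of Eq. (1) does not involve $\vec y_m$, and gives $|\lambda_j(\vec z_m)-\mu_j|<1/(4\pi d_m)$. The differences $\lambda_j-\mu_j$ add up to zero over a period, and $\lambda_m=\lambda_{m+1}$ at $\vec z_m$. This proves Eq. (3).

In particular $a$ and $b$ tend to $\nu_m/2$ as $d_m\to\infty$, while $r$ stays bounded. Just after a jump we have $c\geq-1/(2w)$, since $c_0\geq0$ and $|\vec c\,|<1/(2w)$. By Eq. (10), just before the first jump $wC\geq|\vec\rho\,|-r-1/(2w)$, where $\vec\rho$ is $\vec\rho_m$ or $\vec\rho_{m+1}$. Eq. (7) then gives
$$
C_-(0)^{-1}-C_+(0)^{-1}=\int_0^aw\,e^{-2wR}\,dw-\int_0^bw\,e^{2wR}\,dw+O(1/d_m). \tag{21}
$$
The vector part of the two integrals together has length at least $\frac23r(a^3+b^3)\geq r\nu_m^3/6$. At the defect the left side vanishes, so $r=O(1/d_m)$. Theorem 2 is proved.

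### 6.2 Merging two neighbours

Let $G_*$ be the matrix of the reduced caloron on $(\mu_m,\mu_{m+2})$, and put $H(\vec x)=G_*(\mu_{m+1},\vec x)$. Then $S=\{\det H=0\}$, and this set is compact by Eq. (17).

By Eq. (2) all defects stay bounded as $\epsilon\downarrow0$, so it is enough to identify the limit points of their positions and double eigenphases. By Eq. (8) an eigenphase cannot approach an end $\mu_j$ of its interval where $\vec\rho_j$ has a non-zero limit. Away from the ends, $G$ converges locally uniformly to the corresponding matrix of the reduced caloron. A limit point there is a zero of that matrix, and this zero is unique by Theorem 1(b). This deals with all types other than $m$ and $m+1$.

For type $m$, let $(\lambda_0,\vec z_0)$ be a limit point. If $\lambda_0<\mu_{m+1}$, it equals $(\lambda_*,\vec z_*)$ by the argument just given. Otherwise $b\to0$. Then $C_-(0)$ tends to the reduced $C_-(0)$ at $(\mu_{m+1},\vec z_0)$. Since $C_+(0)=C_-(0)$, Eq. (7) shows that $C_+$ just before its first jump has the same limit. Just after this jump, $C_+$ tends to the reduced $C_+(0)$. The difference is
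$$
\zeta_{m+1}\zeta_{m+1}^\dagger/b=(2\pi\epsilon/b)\,(1-\hat e\cdot\vec\tau),
$$
which must therefore converge. For type $m+1$ the two sides change roles. So in each case a limit point is either $(\lambda_*,\vec z_*)$, with $\lambda_*$ in the open interval of that type, or it has $\lambda_0=\mu_{m+1}$ and
$$
H(\vec z_0)=\pm\varkappa\,(1-\hat e\cdot\vec\tau),\qquad\varkappa\geq0. \tag{22}
$$
The upper sign belongs to type $m$ and the lower sign to type $m+1$.

If $\lambda_*=\mu_{m+1}$, then $H(\vec z_*)=0$. By Eq. (14), $H$ has eigenvalues of both signs everywhere else. This gives case (i).

If $\lambda_*>\mu_{m+1}$, then Eq. (18) for the reduced caloron shows that $H(\vec z_*)>0$. By Eq. (14), $H$ is then nowhere negative semi-definite. So Eq. (22) is excluded for type $m+1$, which must converge to $(\lambda_*,\vec z_*)$. For type $m$ only Eq. (22) is possible, with $\varkappa>0$. Two solutions with the same $\hat e$ would have a semi-definite difference of $H$, so by Eq. (14) the limit point $\vec z(\hat e)$ is unique.

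Conversely, at each point of $S$ the matrix $H$ is positive semi-definite of rank one. It therefore has the form (22) for a unique $\hat e$, which depends continuously on the point. We obtain a continuous bijection from the compact set $S$ to the sphere, with inverse $\hat e\mapsto\vec z(\hat e)$. This is case (ii). Case (iii) follows with the signs reversed, and Theorem 3 is proved.

### 6.3 SU(3), and the size of the shell

Take $n=3$ and $m=1$. The reduced caloron has rank two, so Eq. (3) holds for it without error term, whatever the position of $\vec y_3\neq\vec y_1$. Its two double eigenphases are $\lambda_*=-\mu_2/2$ and $(1-\mu_2)/2$. Case (ii) occurs for $\mu_2<0$, that is for $\nu_1<\nu_2$. Theorem 3 and $\det P=1$ then give the limiting spectra
$$
\begin{aligned}
P(\vec z_1)&:\quad e^{2\pi i\mu_2},\ e^{2\pi i\mu_2},\ e^{-4\pi i\mu_2},\\
P(\vec z_2)&:\quad e^{-\pi i\mu_2},\ e^{-\pi i\mu_2},\ e^{2\pi i\mu_2},\\
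P(\vec z_3)&:\quad -e^{-\pi i\mu_2},\ -e^{-\pi i\mu_2},\ e^{2\pi i\mu_2}.
\end{aligned}
$$
These are the values proposed in Ref. [9], now for every direction of approach. For $\nu_1>\nu_2$ the first two lines are interchanged, so it is always the lighter constituent whose defect stays behind. The two defects merge into a triple degeneracy precisely when $\nu_1=\nu_2$.

The set $S$ is the shell of accidental degeneracies noticed in Ref. [9]. Each of its points is the limit of a genuine defect for exactly one direction $\hat e$. In the collinear example studied there, the second intersection of the shell with the axis is the limit for the opposite ordering of the two constituents.

Finally, for any $n\geq3$ take $\nu_m<\nu_{m+1}$, and move the other constituents of the reduced caloron far away. By Theorem 2 we are then in case (ii). On $S$ the left side of Eq. (21) is singular, with $a=\nu_m$ and $b=\nu_{m+1}$. Hence $S$ tends to a round sphere about $\vec y_m$ of radius $r/(2\pi)$, where $r$ is the unique solution of
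$$
\int_0^{\nu_m}w\,e^{2rw}\,dw=\int_0^{\nu_{m+1}}w\,e^{-2rw}\,dw. \tag{23}
$$
The left side increases with $r$ and the right side decreases. Fix $\alpha<1$ and put $2r\nu_m=\alpha$. After multiplication by $4r^2$ the left side is $1-(1-\alpha)e^\alpha<1$, while the right side tends to 1 as $\nu_m/\nu_{m+1}\to0$. So the solution eventually has $2r\nu_m>\alpha$.

By Theorem 3, $4\pi\nu_m|\vec z_m-\vec y_m|$ therefore comes arbitrarily close to 1 for calorons with distinct neighbours. This completes the proof of Theorem 1(c).

For the masses $\nu_1=0.25$ and $\nu_2=0.35$ of Ref. [9], Eq. (23) is solved by a radius close to $0.135$. The value found there, with the third constituent at a distance 20, was $0.131419$.

## 7 Conclusions

For the charge one caloron the Polyakov gauge sees exactly the constituent monopoles. The sum rule is saturated without any extra pairs, and each defect stays within a quarter of the core radius $(\pi\nu_m)^{-1}$ of its own constituent. Neither statement requires the constituents to be visible as separate lumps of action.

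The spurious defect of Ref. [9] fits into this picture. It belongs to the lighter of the two merging constituents and obeys the bound set by that constituent's mass, which can be far larger than the core of the merged monopole. This is why it can leave that core when one mass becomes small. Its limiting position records the direction along which the constituents approached each other.

Our inequalities use that the Nahm data are abelian, and we make no claim for higher charge. In view of the extra Higgs zeros of multi-monopoles [11], one should not expect the number of defects to be minimal there.
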